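\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dD}{\partial\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\inner}[1]{\langle #1 \rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title[The spatial isomorphism theorem]
{Truncated Toeplitz Operators:\\A Short Proof of the\\Spatial Isomorphism Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

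\begin{abstract}
Let $\T_{\Theta}$ be the space of bounded truncated Toeplitz operators on the
model space $\K_{\Theta}=H^2\ominus\Theta H^2$. Cima, Garcia, Ross, and Wogen
proved that $\T_{\Theta_1}$ and $\T_{\Theta_2}$ are spatially isomorphic exactly
when $\Theta_1$ and $\Theta_2$ agree up to disk automorphisms and reflection.
We give a short, self-contained proof, based on the identity $|z|=1$ on the unit
circle. It also shows that an inclusion
$U^*\T_{\Theta_2}U\subseteq\T_{\Theta_1}$, with $U$ unitary, is always an equality.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of the theorem of Cima, Garcia, Ross, and Wogen
\cite[Thm.~3.3]{CGRW} which classifies the spaces $\T_{\Theta}$ of truncated
Toeplitz operators up to spatial isomorphism. The definitions are collected in
Section \ref{SectionPrelim}, and further background can be found in
\cite{Sarason, GR, GMR}.

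The difficulty lies in recovering the inner function $\Theta$ from $\T_{\Theta}$.
The proof in \cite{CGRW} starts from Sarason's classification of the rank-one
truncated Toeplitz operators \cite[Thm.~5.1]{Sarason}. It separates reproducing
kernels from conjugate kernels by a compactness argument, uses connectedness to
obtain a self-map of the disk, proves that this map is an automorphism, and
finishes by comparing hyperbolic lengths. The theorem is discussed again in
\cite{GR} and \cite[Sect.~13.7.4]{GMR}, but we know of no proof which takes a
different route.

None of these steps is needed here. Since $|z|=1$ on the circle, a truncated
Toeplitz operator cannot distinguish the pair $f,g$ from the pair $zf,zg$. It
follows at once that a unitary $U$ implementing a spatial isomorphism satisfies
$U(zf)=\omega\,Uf$ for a single unimodular function $\omega$. A codimension count
shows that $\omega$ is a M\"obius transformation. Once a change of variable has
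made $\omega$ equal to $z$, the operator $U$ is a scalar.

Section \ref{SectionMain} states the theorem and a by-product of our argument.
The proofs are in Section \ref{SectionProof}. They rely only on the textbook
facts in Section \ref{SectionPrelim}; the other references record where an idea
comes from.

\section{Preliminaries}\label{SectionPrelim}

We write $\D$ for the open unit disk, $\dD$ for the unit circle, and
$\inner{\cdot,\cdot}$ for the inner product of $L^2=L^2(\dD,|d\zeta|/2\pi)$.
Functions in the Hardy spaces $H^p$ are identified with their boundary values.
A nonzero function in $H^1$ is nonzero almost everywhere on $\dD$ \cite{Duren}.
In particular, an identity between quotients of $H^2$ functions holds a.e.\ on
$\dD$ if and only if it holds in $\D$. Inner functions denoted by $\Theta$ are
nonconstant, as in \cite{CGRW}.

\subsection*{Model spaces}
The \emph{model space} $\K_{\Theta}:=H^2\ominus\Theta H^2$ has reproducing kernels
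\begin{equation*}
  K_{\lambda}^{\Theta}(z)
  =\frac{1-\overline{\Theta(\lambda)}\Theta(z)}{1-\overline{\lambda}z},
  \qquad \lambda,z\in\D.
\end{equation*}
These are bounded and span a dense subspace, so
$\K_{\Theta}^{\infty}:=\K_{\Theta}\cap L^{\infty}$ is dense in $\K_{\Theta}$.
The boundary formula
\begin{equation*}
  C_{\Theta}f:=\overline{zf}\,\Theta
\end{equation*}
defines a conjugate-linear isometry of $\K_{\Theta}$ onto itself
\cite[Sect.~2]{Sarason}.

If $\Theta(0)=0$, then $\Theta=zu$ with $u$ inner, possibly constant (in which
case $\K_u=\{0\}$). The chains $H^2\supseteq uH^2\supseteq zuH^2$ and
$H^2\supseteq zH^2\supseteq zuH^2$ give two orthogonal decompositions
\begin{equation}\label{eq-Split}
  \K_{zu}=\K_u\oplus\C u=z\K_u\oplus\C 1.
\end{equation}

\subsection*{Truncated Toeplitz operators}
Let $P_{\Theta}$ be the orthogonal projection of $L^2$ onto $\K_{\Theta}$.

\begin{Definition}
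A bounded operator $A$ on $\K_{\Theta}$ belongs to $\T_{\Theta}$ if there is a
\emph{symbol} $\phi\in L^2$ such that $Af=P_{\Theta}(\phi f)$ for all
$f\in\K_{\Theta}^{\infty}$. Equivalently,
\begin{equation}\label{eq-Form}
  \inner{Af,g}=\inner{\phi f,g},\qquad f,g\in\K_{\Theta}^{\infty}.
\end{equation}
\end{Definition}

Each $\phi\in L^{\infty}$ is the symbol of an operator
$A_{\phi}^{\Theta}\in\T_{\Theta}$, for which \eqref{eq-Form} holds for all
$f,g\in\K_{\Theta}$.

\subsection*{M\"obius transformations}
An automorphism $\psi\in\Aut(\D)$ has the form
$\psi(z)=\eta(z-a)/(1-\overline{a}z)$ with $\eta\in\dD$ and $a\in\D$. It satisfies
\begin{equation}\label{eq-Mobius}
  1-\overline{\psi(s)}\psi(t)=\overline{r_{\psi}(s)}\,r_{\psi}(t)\,(1-\overline{s}t),
  \qquad\text{where}\quad
  r_{\psi}(z):=\frac{\sqrt{1-|a|^2}}{1-\overline{a}z}.
\end{equation}
Let $\G$ be the group of M\"obius transformations which map $\dD$ onto itself.
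Its elements are the functions $\sigma$ and $1/\sigma$ with $\sigma\in\Aut(\D)$.

\begin{Definition}
Let $\psi\in\G$. A unitary $W:\K_{\Theta}\to\K_{\Theta'}$ is a \emph{M\"obius
unitary over $\psi$} if there is a function $m$ with $m,1/m\in L^{\infty}$ such that
\begin{equation}\label{eq-W}
  Wf=m\cdot(f\circ\psi)\quad\text{a.e.\ on $\dD$},\qquad f\in\K_{\Theta}.
\end{equation}
\end{Definition}

Since $|\psi'|$ is bounded above and below on $\dD$, the right side of
\eqref{eq-W} defines a bounded operator on $L^2$ and on $L^{\infty}$. If $W_1,W_2$
are M\"obius unitaries over $\psi_1,\psi_2$, then $W_1^*=W_1^{-1}$ is one over
$\psi_1^{-1}$, and $W_2W_1$ (when defined) is one over $\psi_1\circ\psi_2$.

\section{Which unitaries carry $\T_{\Theta_1}$ onto $\T_{\Theta_2}$?}\label{SectionMain}

The spaces $\T_{\Theta_1}$ and $\T_{\Theta_2}$ are \emph{spatially isomorphic},
written $\T_{\Theta_1}\cong\T_{\Theta_2}$, if
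$U\T_{\Theta_1}U^*=\T_{\Theta_2}$ for some unitary
$U:\K_{\Theta_1}\to\K_{\Theta_2}$. Following \cite{CGRW}, put
\begin{equation*}
  f^{\#}(z):=\overline{f(\overline{z})},\qquad
  \Orb(\Theta):=\{\psi_1\circ\Theta\circ\psi_2:\psi_1,\psi_2\in\Aut(\D)\}.
\end{equation*}

\begin{Theorem}[Cima, Garcia, Ross, and Wogen]\label{Main}
If $\Theta_1$ and $\Theta_2$ are inner, then
\begin{equation}\label{eq-Main}
  \T_{\Theta_1}\cong\T_{\Theta_2}
  \quad\Leftrightarrow\quad
  \Theta_1\in\Orb(\Theta_2)\cup\Orb(\Theta_2^{\#}).
\end{equation}
\end{Theorem}

We abbreviate the condition on the right to $\Theta_1\sim\Theta_2$. This is an
equivalence relation, because $\#$ is an involution which respects composition
and preserves $\Aut(\D)$.

Our proof uses only one of the two inclusions contained in
$U\T_{\Theta_1}U^*=\T_{\Theta_2}$, and it identifies $U$. It therefore yields the
following as well.

\begin{Corollary}\label{C-OneSided}
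If $U:\K_{\Theta_1}\to\K_{\Theta_2}$ is unitary and
$U^*\T_{\Theta_2}U\subseteq\T_{\Theta_1}$, then $U$ is a M\"obius unitary and
$U^*\T_{\Theta_2}U=\T_{\Theta_1}$.
\end{Corollary}

When equality is assumed from the start, this description of $U$ is known; see
the proof of \cite[Prop.~3.1]{KLP}.

\section{Proof of Theorem \ref{Main}}\label{SectionProof}

We treat the two implications in turn, with three lemmas in between.

\subsection*{Proof of the implication $(\Leftarrow)$ in \eqref{eq-Main}}
The unitaries in this subsection are those of \cite[Sect.~4]{CGRW}, and they
include the Crofoot transform \cite{Crofoot}, \cite[Sect.~13]{Sarason}. Writing
them all in the form \eqref{eq-W} lets us handle them together.

\begin{Proposition}\label{P-Spatial}
If $W:\K_{\Theta}\to\K_{\Theta'}$ is a M\"obius unitary, then
$W^*\T_{\Theta'}W=\T_{\Theta}$.
\end{Proposition}

\begin{proof}
Let $A\in\T_{\Theta'}$ have symbol $\phi$ and let $f,g\in\K_{\Theta}^{\infty}$.
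Then $Wf,Wg\in\K_{\Theta'}^{\infty}$, and a change of variable gives
\begin{equation*}
  \inner{W^*AWf,g}=\inner{\phi\,Wf,Wg}=\inner{\widetilde{\phi}f,g},\qquad
  \widetilde{\phi}:=\big((\phi|m|^2)\circ\psi^{-1}\big)\,|(\psi^{-1})'|\in L^2.
\end{equation*}
Thus $W^*\T_{\Theta'}W\subseteq\T_{\Theta}$. The same argument for $W^*$ gives
the reverse inclusion.
\end{proof}

\begin{Proposition}\label{P-Exist}
Let $\Theta$ be inner.
\begin{enumerate}
\item[(i)] If $\Theta'=\psi_1\circ\Theta\circ\psi_2$ with $\psi_1,\psi_2\in\Aut(\D)$,
  then there is a M\"obius unitary over $\psi_2$ from $\K_{\Theta}$ onto $\K_{\Theta'}$.
\item[(ii)] There is a M\"obius unitary over $1/z$ from $\K_{\Theta}$ onto
  $\K_{\Theta^{\#}}$.
\item[(iii)] For each $\psi\in\G$ there is a M\"obius unitary over $\psi$ from
  $\K_{\Theta}$ onto some $\K_{\Theta'}$ with $\Theta'\sim\Theta$ and $\Theta'(0)=0$.
\end{enumerate}
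\end{Proposition}

\begin{proof}
(i) Let $m=(r_{\psi_1}\circ\Theta\circ\psi_2)\,r_{\psi_2}$, so that
$m,1/m\in H^{\infty}$, and let $Wf=m\cdot(f\circ\psi_2)$. Applying
\eqref{eq-Mobius} to the numerator and to the denominator of the kernel gives
\begin{equation*}
  K_{\lambda}^{\Theta'}(z)
  =\overline{m(\lambda)}\,m(z)\,K^{\Theta}_{\psi_2(\lambda)}(\psi_2(z)),
  \quad\text{that is,}\quad
  WK^{\Theta}_{\psi_2(\lambda)}=K_{\lambda}^{\Theta'}/\overline{m(\lambda)}.
\end{equation*}
Hence, for $\lambda,\mu\in\D$,
\begin{equation*}
  \inner{WK^{\Theta}_{\psi_2(\lambda)},WK^{\Theta}_{\psi_2(\mu)}}
  =\frac{K_{\lambda}^{\Theta'}(\mu)}{\overline{m(\lambda)}\,m(\mu)}
  =\inner{K^{\Theta}_{\psi_2(\lambda)},K^{\Theta}_{\psi_2(\mu)}}.
\end{equation*}
Since $W$ is bounded and the kernels span dense subspaces, $W$ maps $\K_{\Theta}$
unitarily onto $\K_{\Theta'}$.

(ii) The map $f\mapsto f^{\#}$ is a conjugate-linear isometry of $H^2$ onto
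itself. It carries $\Theta H^2$ onto $\Theta^{\#}H^2$, and hence $\K_{\Theta}$ onto
$\K_{\Theta^{\#}}$. So $Wf:=(C_{\Theta}f)^{\#}$ is a unitary from $\K_{\Theta}$ onto
$\K_{\Theta^{\#}}$, and
$(Wf)(\zeta)=\overline{\zeta}\,\Theta^{\#}(\zeta)f(1/\zeta)$ a.e.\ on $\dD$.

(iii) If $\psi\in\Aut(\D)$, use (i) with $\psi_2=\psi$ and with $\psi_1$ vanishing
at $\Theta(\psi(0))$. If $\psi=1/\sigma$ with $\sigma\in\Aut(\D)$, first use (ii)
and then apply the previous case to $\Theta^{\#}$ and $\sigma$.
\end{proof}

Proposition \ref{P-Spatial} and parts (i) and (ii) of Proposition \ref{P-Exist}
prove $(\Leftarrow)$.

\subsection*{Three lemmas}
Throughout this subsection $\Theta_1=zu_1$ and $\Theta_2=zu_2$ vanish at the
origin, and $U:\K_{\Theta_1}\to\K_{\Theta_2}$ is unitary. By \eqref{eq-Split}, both
$f$ and $zf$ belong to $\K_{\Theta_j}$ whenever $f\in\K_{u_j}$.

\begin{Lemma}\label{L-Omega}
If $U^*\T_{\Theta_2}U\subseteq\T_{\Theta_1}$, then there is a nonconstant quotient
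$\omega$ of two $H^2$ functions such that $|\omega|=1$ a.e.\ on $\dD$ and
\begin{equation}\label{eq-Omega}
  U(zf)=\omega\,Uf,\qquad f\in\K_{u_1}.
\end{equation}
\end{Lemma}

\begin{proof}
If $\K_{u_1}=\{0\}$, take $\omega=z$. Assume now that $\K_{u_1}\neq\{0\}$.
For $A\in\T_{\Theta_1}$ and $f,g\in\K_{u_1}^{\infty}$, formula \eqref{eq-Form} and
the fact that $|z|=1$ on $\dD$ give
\begin{equation}\label{eq-Shift}
  \inner{A(zf),zg}=\inner{Af,g}.
\end{equation}
By continuity this holds for all $f,g\in\K_{u_1}$. Taking
$A=U^*A_{\phi}^{\Theta_2}U$, we obtain
$\inner{\phi\,U(zf),U(zg)}=\inner{\phi\,Uf,Ug}$ for every $\phi\in L^{\infty}$.
Therefore
\begin{equation}\label{eq-Products}
  U(zf)\,\overline{U(zg)}=Uf\,\overline{Ug}\quad\text{a.e.\ on $\dD$},
  \qquad f,g\in\K_{u_1}.
\end{equation}
Fix a nonzero $g\in\K_{u_1}$ and let $\omega=U(zg)/Ug$. This is nonconstant because
$g$ and $zg$ are linearly independent. Putting $f=g$ in \eqref{eq-Products} shows
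that $|\omega|=1$ a.e. Dividing \eqref{eq-Products} by $\overline{Ug}$ gives
$U(zf)\,\overline{\omega}=Uf$, which is \eqref{eq-Omega}.
\end{proof}

\begin{Lemma}\label{L-Mobius}
The function $\omega$ of Lemma \ref{L-Omega} belongs to $\G$.
\end{Lemma}

\begin{proof}
We may assume that $\K_{u_1}\neq\{0\}$. Then
$\dim\K_{\Theta_2}=\dim\K_{\Theta_1}\geq2$, so $u_2$ is nonconstant. Since $\omega$
is meromorphic and nonconstant in $\D$, there is a point $a\in\D$ at which
$b:=\omega(a)$ is finite and $|b|\neq1$.

By \eqref{eq-Split}, multiplication by $z$ on $\K_{u_1}$ extends to a unitary $V$
on $\K_{\Theta_1}$ with $Vu_1=1$. As $V-bI$ is invertible,
$(z-b)\K_{u_1}=(V-bI)\K_{u_1}$ has codimension one in $\K_{\Theta_1}$. Its image
under $U$ is $(\omega-b)\,U\K_{u_1}$, which thus has codimension one in
$\K_{\Theta_2}$. Every function in this image vanishes at $a$, whereas
$1\in\K_{\Theta_2}$ does not. Consequently
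\begin{equation*}
  (\omega-b)\,U\K_{u_1}=\{F\in\K_{\Theta_2}:F(a)=0\}\supseteq(z-a)\K_{u_2},
\end{equation*}
and so the function $p:=(z-a)/(\omega-b)\in L^{\infty}$ satisfies
$p\,\K_{u_2}\subseteq\K_{\Theta_2}$.

Now $h:=K_0^{u_2}=1-\overline{u_2(0)}u_2$ and $C_{u_2}h=\overline{zh}\,u_2$ lie in
$\K_{u_2}$. Hence $\K_{\Theta_2}$ contains both
\begin{equation*}
  ph\qquad\text{and}\qquad C_{\Theta_2}(p\,C_{u_2}h)=z\overline{p}\,h.
\end{equation*}
Since $1/h\in H^{\infty}$, both $p$ and $z\overline{p}$ belong to $H^2$. The Fourier
coefficients $\widehat{p}(n)$ therefore vanish for $n<0$ and for $n>1$, so $p$ is a
nonzero polynomial of degree at most one. Thus $\omega=b+(z-a)/p$, being
nonconstant, is a M\"obius transformation. It is unimodular on $\dD$, whence
$\omega\in\G$.
\end{proof}

\begin{Lemma}\label{L-Scalar}
If $U(zf)=z\,Uf$ for all $f\in\K_{u_1}$, then $\K_{\Theta_1}=\K_{\Theta_2}$ and
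$U=cI$ for some $c\in\dD$. In particular, $\Theta_1$ is a unimodular constant
multiple of $\Theta_2$.
\end{Lemma}

\begin{proof}
For $f\in\K_{u_1}$ we have $\inner{zf,U^*1}=\inner{z\,Uf,1}=0$. By \eqref{eq-Split},
$U^*1$ is constant, so $U1=c$ with $|c|=1$. By \eqref{eq-Split} again, each
$f\in\K_{\Theta_1}$ can be written $f=f(0)+zg$ with
$g\in\K_{u_1}\subseteq\K_{\Theta_1}$, and then
\begin{equation*}
  Uf-cf=z\,(Ug-cg).
\end{equation*}
Thus $\mathcal{R}:=\{Uf-cf:f\in\K_{\Theta_1}\}$ satisfies
$\mathcal{R}\subseteq z\mathcal{R}$. Iterating gives
$\mathcal{R}\subseteq\bigcap_{n}z^nH^2=\{0\}$, which proves the first assertion.
It follows that $\Theta_1H^2=\Theta_2H^2$. So $\Theta_1/\Theta_2$ and its complex
conjugate $\Theta_2/\Theta_1$ both lie in $H^2$, and hence are constant.
\end{proof}

\begin{Remark}
Several ingredients above come from earlier work. Identity \eqref{eq-Shift} is the
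easy half of Sarason's characterization of $\T_{\Theta}$ by shift invariance
\cite[Sect.~8]{Sarason}, and the pairing of $\T_{\Theta}$ with products
$f\overline{g}$ is studied in depth in \cite{BBK}. The operator $V$ is one of
Clark's unitary operators \cite{Clark}. That a multiplier from $\K_u$ into
$\K_{zu}$ has degree at most one is a special case of a result of Fricain,
Hartmann, and Ross \cite[Sect.~3]{FHR}, who use the same two test functions.
Lemma \ref{L-Scalar} is an elementary case of Liv\v{s}ic's theorem on
characteristic functions (see \cite{AMR}). What we add is the passage from a
spatial isomorphism to \eqref{eq-Omega}, and from there to the multiplier $p$.
\end{Remark}

\subsection*{Proof of the implication $(\Rightarrow)$ in \eqref{eq-Main}}
Let $U:\K_{\Theta_1}\to\K_{\Theta_2}$ be a unitary with
$U^*\T_{\Theta_2}U\subseteq\T_{\Theta_1}$. We show that $\Theta_1\sim\Theta_2$ and
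that $U$ is a M\"obius unitary. By Propositions \ref{P-Spatial} and
\ref{P-Exist}(iii), we may compose $U$ on both sides with M\"obius unitaries and
assume that $\Theta_1=zu_1$ and $\Theta_2=zu_2$. This affects neither the
hypothesis nor the two conclusions.

Lemmas \ref{L-Omega} and \ref{L-Mobius} provide an $\omega\in\G$ satisfying
\eqref{eq-Omega}. By Proposition \ref{P-Exist}(iii) there is a M\"obius unitary
$W:\K_{\Theta_2}\to\K_{\Theta_3}$ over the inverse map $\psi=\omega^{-1}$, where
$\Theta_3\sim\Theta_2$ and $\Theta_3(0)=0$. For $f\in\K_{u_1}$,
\begin{equation*}
  WU(zf)=W(\omega\,Uf)=(\omega\circ\psi)\,WUf=z\,WUf.
\end{equation*}
Lemma \ref{L-Scalar}, applied to $WU$, shows that $\Theta_1$ is a unimodular
multiple of $\Theta_3$ and that $WU=cI$ with $|c|=1$. Hence $\Theta_1\sim\Theta_2$,
and $U=cW^*$ is a M\"obius unitary. This proves Theorem \ref{Main} and, in view of
Proposition \ref{P-Spatial}, Corollary \ref{C-OneSided}. \qed

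\begin{thebibliography}{99}

\bibitem{AMR}
A.~Aleman, R.~T.~W. Martin, and W.~T. Ross, \emph{On a theorem of Liv\v{s}ic},
J. Funct. Anal. \textbf{264} (2013), 999--1048; arXiv:1209.4497.

\bibitem{BBK}
A.~Baranov, R.~Bessonov, and V.~Kapustin, \emph{Symbols of truncated Toeplitz
operators}, J. Funct. Anal. \textbf{261} (2011), 3437--3456; arXiv:1009.5123.

\bibitem{CGRW}
J.~A. Cima, S.~R. Garcia, W.~T. Ross, and W.~R. Wogen, \emph{Truncated Toeplitz
operators: spatial isomorphism, unitary equivalence, and similarity}, Indiana
Univ. Math. J. \textbf{59} (2010), 595--620; arXiv:0907.2489.

\bibitem{Clark}
D.~N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse
Math. \textbf{25} (1972), 169--191.

\bibitem{Crofoot}
R.~B. Crofoot, \emph{Multipliers between invariant subspaces of the backward
shift}, Pacific J. Math. \textbf{166} (1994), 225--246.

\bibitem{Duren}
P.~L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, New York, 1970.

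\bibitem{FHR}
E.~Fricain, A.~Hartmann, and W.~T. Ross, \emph{Multipliers between model spaces},
Studia Math. \textbf{240} (2018), 177--191; arXiv:1605.07418.

\bibitem{GMR}
S.~R. Garcia, J.~Mashreghi, and W.~T. Ross, \emph{Introduction to model spaces and
their operators}, Cambridge University Press, Cambridge, 2016.

\bibitem{GR}
S.~R. Garcia and W.~T. Ross, \emph{Recent progress on truncated Toeplitz
operators}, arXiv:1108.1858.

\bibitem{KLP}
K.~Kli\'s-Garlicka, B.~{\L}anucha, and M.~Ptak, \emph{Characterization of truncated
Toeplitz operators by conjugations}, arXiv:1612.04406.

\bibitem{Sarason}
D.~Sarason, \emph{Algebraic properties of truncated Toeplitz operators}, Oper.
Matrices \textbf{1} (2007), 491--526.

\end{thebibliography}

\end{document}
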